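\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array,longtable}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_{q^2}}

\begin{document}

\title{A Short Proof for Four Classes of Quantum MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ling and Zhang used constacyclic codes to obtain quantum maximum-distance-separable (MDS) codes of lengths $\frac{q^2-1}{3}$, $\frac{q^2-1}{5}$, $\frac{q^2-1}{7}$ and $\frac{q^2+1}{10}$. We prove their theorem, for all of its parameters, by one short argument. The task is to show that the length $n$ divides no number $a+qb$ with $a,b$ in a suitable arithmetic progression. If it did, multiplication by $q$ would give a second small multiple of $n$, and a linear relation between the two multiples would be impossible. No cyclotomic cosets, subdivision of ranges or Gaussian integers are needed. We also reduce the existence conditions of the same authors for dual-containing constacyclic codes to the parity of one multiplicative order.
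\end{abstract}

\section{Introduction}
Quantum codes protect quantum information against noise, and their minimum distance measures how well they do so. For a prime power $q$, an $[[n,k,d]]_q$ code is a $q^k$-dimensional subspace of $(\mathbb{C}^q)^{\otimes n}$ with minimum distance $d$. Every such code obeys the quantum Singleton bound $2d\leq n-k+2$ (see \cite{Ketkar}), and it is a {\it quantum MDS code} when equality holds.

The passage from classical self-orthogonal codes to quantum codes goes back to Calderbank {\it et al.} \cite{Calderbank}. We need it in the following form (see \cite{Ashikhmin}, \cite{Ketkar}).

\begin{Theorem}[Hermitian Construction]\label{hermitian}
An $[n,k,d]$ linear code over $\F$ that contains its Hermitian dual gives rise to an $[[n,2k-n,\geq d]]_q$ quantum code.
\end{Theorem}

Kai {\it et al.} in \cite{Kai} applied this construction to constacyclic codes. Continuing their work, Chen, Ling and Zhang in \cite[Theorems 3.2, 3.7, 3.12 and 3.17]{CLZ} established the following.

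\begin{Theorem}\label{main}
Let $q$ be an odd prime power. An $[[n,n-2d+2,d]]_q$ quantum MDS code exists in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $n=\frac{q^2-1}{3}$, where $3\mid(q+1)$ and $2\leq d\leq\frac{2(q-2)}{3}+1$;
\item[{\rm(ii)}] $n=\frac{q^2-1}{5}$, where $5\mid(q+1)$ and $2\leq d\leq\frac{3(q+1)}{5}-1$;
\item[{\rm(iii)}] $n=\frac{q^2-1}{7}$, where $7\mid(q+1)$ and $2\leq d\leq\frac{4(q+1)}{7}-1$;
\item[{\rm(iv)}] $n=\frac{q^2+1}{10}$, where $q=10m+3$ or $q=10m+7$, and $d$ is odd with $3\leq d\leq4m+1$.
\end{itemize}
\end{Theorem}

These classes have been revisited several times. Wang and Zhu in \cite{Wang} extended (i)--(iii) to the length $\frac{q^2-1}{r}$ for odd $r\mid(q+1)$, and He {\it et al.} in \cite{He} gave a direct proof of that extension with evaluation codes. Li {\it et al.} in \cite{Li} explained many constacyclic constructions through pseudo-cyclic codes. The length in (iv) has also been studied with cyclic codes (see \cite{Lu}, and the account of the work of Qian {\it et al.} in \cite{Sari}). Recently, Galindo {\it et al.} in \cite[Proposition 28 and its sequel]{Galindo} analyzed the underlying congruence for odd divisors $n$ of $q^2+1$, using an ideal of $\mathbb{Z}[i]$ and a parity argument. The papers \cite{He} and \cite{Galindo} are the closest to this one.

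In this paper, all four classes are derived from the identity
$$
q(a+qb)-(qa\pm b)=(q^2\mp1)b.
$$
The contribution is the proof; we do not claim that the codes are new. The whole argument is in Section 3, and the only results on quantum codes that it quotes are Theorem~\ref{hermitian} and the quantum Singleton bound. Subsection 2.2 reproves the existence conditions of \cite{CLZ} for dual-containing constacyclic codes. It is not needed for Theorem~\ref{main}.

\section{Existence conditions for Hermitian dual-containing codes}
We first fix the notation, and then decide when a constacyclic code can contain its Hermitian dual.

\subsection{Review of Hermitian duality}
Throughout, $n$ is a positive integer coprime to the prime power $q$, and $K$ is an algebraic closure of $\F$. For $\mathbf{u},\mathbf{v}\in K^n$ put
$$
\mathbf{u}\ast\mathbf{v}=u_0v_0^q+u_1v_1^q+\cdots+u_{n-1}v_{n-1}^q.
$$
This product is linear in $\mathbf{u}$ and semilinear in $\mathbf{v}$. Hence, if it vanishes on all pairs from a set of vectors, it vanishes on all pairs from their $K$-span. For a linear code $C\subseteq\F^n$, the {\it Hermitian dual} $C^{\perp_H}$ is its orthogonal complement in $\F^n$ under $\ast$, and $C$ is {\it dual-containing} if $C^{\perp_H}\subseteq C$. A bar over a matrix or a code indicates that all entries are raised to the $q$th power.

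Since $n\neq0$ in $K$, the formula for a geometric sum shows that, for $\xi\in K$,
\begin{equation}\label{geometric}
1+\xi+\cdots+\xi^{n-1}=0\quad\Longleftrightarrow\quad\xi^n=1\ \hbox{ and }\ \xi\neq1.
\end{equation}

\subsection{Existence conditions for constacyclic codes}
Let $\lambda\in\F^*$ have order $r$, and let $R\subseteq K$ be the set of roots of $X^n-\lambda$. It consists of $rn$th roots of unity and includes a primitive one. The $\lambda$-constacyclic codes of length $n$, that is, the ideals of $\F[X]/\langle X^n-\lambda\rangle$, are the codes
$$
C_Z=\Big\{\mathbf{c}\in\F^n\,\Big|\,\sum_{i=0}^{n-1}c_iz^i=0\hbox{ for all }z\in Z\Big\},
$$
where $Z\subseteq R$ is stable under $z\mapsto z^{q^2}$. One has $\dim C_Z=n-|Z|$.

\begin{Theorem}\label{existence}
A dual-containing $\lambda$-constacyclic code of length $n$ other than $\F^n$ exists if and only if $r\mid(q+1)$ and $-q$ has even order modulo $rn$.
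\end{Theorem}
\begin{proof}
Let $Z\neq\emptyset$ and let $D$ be the Euclidean dual of $C_Z$. Since $C_Z^{\perp_H}=\overline{D}$, the code $C_Z$ is dual-containing exactly when $\ast$ vanishes on $D\times D$. The $K$-span of $D$ has the basis $(1,z,\dots,z^{n-1})$, $z\in Z$, and $(zw^q)^n=\lambda^{q+1}$ for $z,w\in Z$. By (\ref{geometric}), the condition is therefore that $r\mid(q+1)$ and $Z\cap\tau(Z)=\emptyset$, where $\tau(z)=z^{-q}$ (compare \cite[Lemma 2.2]{Kai}).

Assume $r\mid(q+1)$. Then $\tau$ is a permutation of $R$ whose order is that of $-q$ modulo $rn$, and $\tau^2(z)=z^{q^2}$. If a $\tau^2$-stable set meets a cycle of $\tau$ of odd length, it contains that cycle, and so meets its own image under $\tau$. On the other hand, the alternate points of a cycle of even length form a $\tau^2$-stable set disjoint from its image. Thus a suitable $Z$ exists if and only if $\tau$ has a cycle of even length, that is, $\tau$ has even order.
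\end{proof}

\begin{Remark}
By the Chinese remainder theorem, $-q$ has even order modulo $rn$ if and only if it has even order modulo some prime power $p^e\Vert rn$. For $p=2$ the unit group is a $2$-group, so this means $2^e\nmid(q+1)$. For odd $p$ the unit group is cyclic, and $-q$ has odd order exactly when the $2$-primary component of $q$ is $-1$; so the condition is ${\rm ord}_{p^e}(q)\not\equiv2\pmod4$. These are the alternatives listed in \cite[Theorems 2.11 and 2.12]{CLZ}.
\end{Remark}

\section{Quantum MDS codes}
In this section we prove Theorem~\ref{main}. We begin with the standard reduction to a congruence. It is usually phrased in terms of cyclic codes, but linear algebra suffices.

\begin{lem}\label{construction}
Let $A$ be an arithmetic progression of $\delta\geq1$ integers whose common difference $e$ is coprime to $n$. Assume that $q^2A\equiv A\pmod n$ and that $n\nmid(a+qb)$ for all $a,b\in A$. Then an $[[n,n-2\delta,\delta+1]]_q$ quantum MDS code exists.
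\end{lem}
\begin{proof}
Taking $a=b$ shows that $A$ contains no multiple of $n$, so $\delta<n$. Let $\zeta\in K$ have order $n$, and consider the $\delta\times n$ matrix
$$
M=\big(\zeta^{ai}\big)_{a\in A,\ 0\leq i<n}.
$$
Any $\delta$ columns of $M$ are independent: after scaling, they form a Vandermonde matrix in distinct elements $\zeta^{ei}$. Any two rows, equal or not, have $\ast$-product $\sum_i\zeta^{(a+qb)i}=0$ by (\ref{geometric}). The reduced row echelon form $G$ of $M$ inherits both properties. Raising the entries to the power $q^2$ only permutes the rows of $M$, so it fixes $G$, by uniqueness of the reduced echelon form. Hence $G$ has its entries in $\F$.

Let $D\subseteq\F^n$ be the row space of $G$ and let $C=D^{\perp_H}$. Then $C^{\perp_H}=D\subseteq C$. As $\overline{G}$ is a parity-check matrix of $C$, this code has parameters $[n,n-\delta,\geq\delta+1]$. Theorem~\ref{hermitian} gives an $[[n,n-2\delta,\geq\delta+1]]_q$ code, and the quantum Singleton bound forces its distance to equal $\delta+1$.
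\end{proof}

The following observation will verify the non-divisibility for all four classes. Let $q^2-\varepsilon=tn$ with $\varepsilon=\pm1$ and $t$ an integer, and suppose that $n\mid(a+qb)$. Put
$$
x=\frac{a+qb}{n},\qquad y=\frac{qa+\varepsilon b}{n}.
$$
Then
\begin{equation}\label{key}
y=qx-tb\qquad\hbox{and}\qquad|x|,|y|\leq\frac{q+1}{n}\max(|a|,|b|).
\end{equation}
In particular, $y$ is an integer as well as $x$.

\subsection{Quantum MDS codes of length $\frac{q^2-1}{r}$}
Let $r\geq3$ be an odd divisor of $q+1$ and let $n=\frac{q^2-1}{r}$. Here $\varepsilon=1$ and $t=r$.

\begin{lem}\label{minus}
If $a,b$ are integers with $0<a,b<\frac{(r+1)(q-1)}{2r}$, then $n\nmid(a+qb)$.
\end{lem}
\begin{proof}
Otherwise, by (\ref{key}), $x$ and $y$ are positive integers smaller than the integer $\frac{r+1}{2}$. Hence $0<x+y<r$. But $x+y=(q+1)x-rb$ is a multiple of $r$, a contradiction.
\end{proof}

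We now take the same exponents as in \cite[Construction 1]{He}.

\begin{Theorem}\label{first}
Let $q$ be a prime power, $r\geq3$ an odd divisor of $q+1$, and $n=\frac{q^2-1}{r}$. An $[[n,n-2d+2,d]]_q$ quantum MDS code exists whenever $2\leq d\leq\frac{(r+1)(q+1)}{2r}-1$.
\end{Theorem}
\begin{proof}
Let $A=\{1,2,\dots,d-1\}$. We have $q^2A\equiv A\pmod n$ because $q^2\equiv1\pmod n$. The bound on $d$ reads $d-1\leq\frac{(r+1)(q-1)}{2r}-\frac{r-1}{r}$, so Lemma~\ref{minus} applies to all $a,b\in A$. Now use Lemma~\ref{construction} with $\delta=d-1$.
\end{proof}

For $r=3,5,7$ the upper bound on $d$ equals $\frac{2(q-2)}{3}+1$, $\frac{3(q+1)}{5}-1$ and $\frac{4(q+1)}{7}-1$, respectively. This proves parts (i)--(iii) of Theorem~\ref{main}.

\begin{Example}
For $q=11$, $r=3$ and $d=7$, we have $n=40$ and $A=\{1,\dots,6\}$. Modulo $40$, the set $-qA=\{29,18,7,36,25,14\}$ is indeed disjoint from $A$. The resulting code is $[[40,28,7]]_{11}$.
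\end{Example}

\subsection{Quantum MDS codes of length $\frac{q^2+1}{10}$}
Let $q=10m+3$ or $q=10m+7$, and let $n=\frac{q^2+1}{10}$. Here $\varepsilon=-1$ and $t=10$. Note that $n$ is odd, since $q^2+1\equiv2\pmod4$.

\begin{lem}\label{plus}
If $a,b$ are odd integers with $|a|,|b|\leq\frac{2(q-1)}{5}$, then $n\nmid(a+qb)$.
\end{lem}
\begin{proof}
Suppose that $n\mid(a+qb)$. The integers $x$ and $y$ are even because $a,b,q,n$ are odd, and nonzero because $0<|a|,|b|<q$. By (\ref{key}), $|x|,|y|\leq4\,\frac{q^2-1}{q^2+1}<4$. Hence $x,y\in\{2,-2\}$, and $10b=qx-y$ becomes $5b=\pm q\pm1$. The left side is odd and the right side is even, a contradiction.
\end{proof}

This time the exponents are chosen symmetric about $0$, as in the classical construction of cyclic MDS codes (see \cite[Theorem 5]{Grassl}).

\begin{Theorem}\label{second}
Let $q$ be a prime power with $q\equiv\pm3\pmod{10}$, and let $n=\frac{q^2+1}{10}$. An $[[n,n-2d+2,d]]_q$ quantum MDS code exists for every odd $d$ with $3\leq d\leq\frac{2(q-1)}{5}+2$.
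\end{Theorem}
\begin{proof}
The set $A=\{\pm1,\pm3,\dots,\pm(d-2)\}$ is a progression of $d-1$ terms whose difference $2$ is coprime to $n$. We have $q^2A\equiv-A=A\pmod n$, and Lemma~\ref{plus} applies to all $a,b\in A$. Now use Lemma~\ref{construction} with $\delta=d-1$.
\end{proof}

The largest odd $d$ allowed is $4m+1$ when $q=10m+3$, and $4m+3$ when $q=10m+7$. This covers part (iv), and the proof of Theorem~\ref{main} is complete.

\begin{Example}
For $q=17$ and $d=7$, we have $n=29$ and $A=\{\pm1,\pm3,\pm5\}$. Modulo $29$, the set $-qA=\{\pm12,\pm7,\pm2\}$ is disjoint from $A$. The resulting code is $[[29,17,7]]_{17}$, whereas Theorem~\ref{main}(iv) stops at $d=5$.
\end{Example}

\section{Summary and comparison of proofs}
Theorem~\ref{main} has been obtained from one Vandermonde matrix and two applications of (\ref{key}). In each of the proofs listed in Table 1, the substantial step is the verification of Hermitian orthogonality, and the table records how that step is done.

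\begin{longtable}{c|c|>{\raggedright\arraybackslash}p{6.3cm}}
\caption{Proofs of orthogonality}\\\hline
Length & Reference & Method\\\hline
$(q^2-1)/r$, $r=3,5,7$ & \cite{CLZ} & A separate subdivision of the index range for each $r$; omitted for $r=7$\\\hline
$(q^2-1)/r$, $r$ odd & \cite{Wang} & Division of one index by $(q+1)/r$, with cases according to the remainder\\\hline
$(q^2-1)/r$, $r$ odd & \cite{He} & A bound on the quotient $x$, then a comparison of residues modulo $q$\\\hline
$(q^2+1)/10$ & \cite{CLZ} & Cyclotomic cosets modulo $(q+1)n$, then eight subcases for $q=10m+3$; omitted for $q=10m+7$\\\hline
odd $n\mid(q^2+1)$ & \cite{Galindo} & A generator of an ideal of $\mathbb{Z}[i]$, a representation $n=m_1^2+m_2^2$, then parity\\\hline
all four classes & Section 3 & The relation $y=qx-tb$ between two small integers, with no subcases\\\hline
\end{longtable}

For (i)--(iii) the proof in \cite{He} is already short, and it contains the bound on $x$ used here; introducing $y$ replaces its analysis of residues by a single addition. The larger saving is in (iv). There $n(y+xi)=(a+bi)(q+i)$, so our step amounts to multiplying by the explicit number $q+i$. The method of \cite{Galindo} applies to more lengths, but for the present one neither a generator of an ideal nor a representation of $n$ by two squares is required, and the two residue classes of $q$ modulo $10$ are handled together.

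\end{document}
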